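\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,url}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}

\title{On double fibrations and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the fibers of a double fibration of closed manifolds satisfying the
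Bolker condition are homeomorphic to projective spaces.
In codimension two, the same holds for the manifolds themselves.
The proof combines fibrations by pairwise skew affine subspaces
with the multiplicativity of the signature.
\end{abstract}

\maketitle

\section{Introduction}

The incidence relation between points and hyperplanes in the projective spaces
$$
\RP^n,\qquad \CP^n,\qquad \HP^n,\qquad \OP^2
$$
defines the classical Radon transforms.
Gelfand, Graev and Shapiro \cite{GGS} abstracted it into the notion of a
\textit{double fibration}
$$
X\longleftarrow Z\longrightarrow Y.
$$
For us, $X$ and $Y$ are closed connected smooth manifolds of the same dimension $d$,
and $Z\subset X\times Y$ is a closed submanifold of codimension $k$, with $0<k<d$,
that projects submersively onto both factors.
The \textit{fibers}
$$
F_y=\{x:(x,y)\in Z\}\subset X,
\qquad
G_x=\{y:(x,y)\in Z\}\subset Y
$$
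play the role of hyperplanes.

We call a double fibration \textit{elliptic} if it satisfies the \textit{Bolker condition}:
the two projections of the conormal bundle,
$$
T^*X\setminus0\longleftarrow N^*Z\setminus0\longrightarrow T^*Y\setminus0,
$$
are diffeomorphisms.
This is the condition under which the Radon transform is an elliptic
Fourier integral operator associated with a canonical transformation \cite{GS}.
It survives every $C^2$-small perturbation of $Z$, so the natural classification
problem is a topological one.

Quinto \cite{Qui} proved in 1981 that $d=kn$, where $k=1,2,4$ or $8$, and that $n=2$ if $k=8$.
He identified the fibers for $k=1$ and $k=8$.
For $k=2$ and $k=4$, he showed that they have the cohomology of a projective space.
Infinitely many pairwise non-homeomorphic manifolds have the cohomology of $\CP^{m}$, $m\ge3$,
or of $\HP^m$, $m\geq2$.
To our knowledge, the question of which of them occur has remained open,
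apart from the case $n=2$ of smooth projective planes \cite{Kra}, \cite{Mc2}, \cite{KSt}.
The answer is that only the classical ones do.

\begin{thm}
\label{Fibers}
The fibers of an elliptic double fibration of codimension $k=1,2,4,8$ and dimension $d=kn$
are homeomorphic to $\RP^{n-1}$, $\CP^{n-1}$, $\HP^{n-1}$, $S^8$, respectively.
\end{thm}

The next theorem concerns the manifolds $X$ and $Y$.
Their roles are symmetric, and we state it for $Y$.

\begin{thm}
\label{Ambient}
Let $n\geq3$.

(i) If $k=2$, then $Y$ is homeomorphic to $\CP^n$.

(ii) If $k=4$, then $Y$ is simply connected, $H^*(Y;\Z)=\Z[b]/(b^{n+1})$ for a class $b$ of degree $4$, and
$$
p(Y)=(1+b)^{2n+2}(1+4b)^{-1}.
$$
Every homotopy equivalence $Y\to\HP^n$ is homotopic to a homeomorphism.
\end{thm}

Part (ii) falls short of part (i) in one respect.
We prove that $Y$ is homotopy equivalent to $\HP^n$ for $n=3$, but we cannot prove it for $n\geq4$,
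see Section \ref{Remain}.
Theorem \ref{Fibers} has no such gap.

Our starting point is the method of Ovsienko and Tabachnikov \cite{OT}.
The conormal spaces to the fibers through a point form a fibration of a sphere by great spheres.
Following \cite{OT}, we project it to a fibration of an affine space by pairwise skew affine subspaces,
and regard these subspaces as graphs of a non-degenerate family of matrices.
This determines the cohomology of the intersection of two fibers, and then that of $X$ and $Y$.
The signatures of this intersection and of the bundle $Z\to X$ give an overdetermined linear system
for the $L$-class of $Y$, which turns out to have only the classical solution.

A neighboring subject is the Blaschke conjecture.
If the injectivity radius of a Riemannian manifold $M$ equals its diameter, then the pairs of points at maximal
distance form an elliptic double fibration in $M\times M$, unless $M$ is a sphere; see \cite[Ch.~5]{Bes}.
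This led Gluck, Warner and Yang \cite{GWY} to ask whether every smooth great sphere fibration
is topologically a Hopf fibration.
A positive answer would imply Theorem \ref{Fibers}, but the published proofs for great circles
\cite{Sa1}, \cite{Yan}, \cite{Mc1} are flawed; see the revised versions of \cite{Mc1} and \cite{Mc3},
and \cite{Son} for another approach.
Sato \cite{Sa3} treated the homotopy type of quaternionic Blaschke manifolds, and
the Riemannian conjecture itself is proved in the recent preprint \cite{OAI}.
A general double fibration carries no such metric, and we use none of these results.

\section{Skew fibrations, signature and surgery}

We collect here the known results that we need.

\subsection{Great spheres and property P}\label{Great}

Fix $x\in X$ and set $V=T_x^*X$ and $G=G_x$.
Let $E$ be the normal bundle of $Z$ in $X\times Y$.
For $y\in G$, the space $E^*_{(x,y)}$ projects isomorphically onto the conormal space
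$P_y\subset V$ of $F_y$ at $x$.
By the Bolker condition, the map
\begin{equation}
\label{Spread}
\{(y,v):\ y\in G,\ v\in P_y\setminus0\}\longrightarrow V\setminus0,
\qquad (y,v)\mapsto v,
\end{equation}
is a diffeomorphism.
Thus $G$ is the base of a fibration of $S^{d-1}$ by great spheres $S^{k-1}$.
If $k=1$, then $G=\RP^{d-1}$.
If $k\geq2$, then $G$ is simply connected, and the Gysin sequence gives
$$
H^*(G;\Z)=\Z[e]/(e^n),
$$
where $e$ is the Euler class of $E$.

Subspaces close to $P_y$ are graphs of linear maps $P_y\to V/P_y$.
Hence a tangent vector $\eta\in T_yG$ defines a matrix $A(\eta):P_y\to V/P_y$.
The invertibility of the differential of (\ref{Spread}) means that
\begin{equation}
\label{PropP}
\eta\mapsto A(\eta)\,v\quad\hbox{is an isomorphism }T_yG\to V/P_y
\quad\hbox{for every }v\in P_y\setminus0.
\end{equation}
This is ``property P'' of Adams, Lax and Phillips \cite{ALP}, in the rectangular form used in \cite{OT}.

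\subsection{Signature of fiber bundles}

The Hirzebruch class of a bundle with formal roots $z_i$ is $L=\prod z_i/\tanh z_i$.
Let $\pi:Z\to X$ be a smooth bundle of closed oriented manifolds with simply connected base,
fiber $G$ and vertical tangent bundle $T_\pi$. Then
\begin{equation}
\label{CHS}
\pi_!\,L(T_\pi)=\sign G\quad\hbox{in }H^*(X;\Q),
\end{equation}
that is, all the components of positive degree vanish \cite{Ati}.
This is the cohomological form of the multiplicativity theorem of Chern, Hirzebruch and Serre \cite{CHS}.
Applying multiplicativity to hypersurfaces in a product of projective spaces
is a familiar device in the theory of genera \cite{HBJ}.
There the manifolds are known and the genus is to be found; here it is the other way around.

We write $\ord$ for the $2$-adic valuation and $\Z_{(2)}$ for the ring of rational numbers with odd denominator.
The series $\artanh z$, and hence also $\tanh z$, has coefficients in $\Z_{(2)}$.

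\subsection{Fake projective spaces}\label{Surgery}

Let $M$ be a closed smooth manifold.
The first two facts are due to Sullivan, with the topological input of Kirby and Siebenmann;
see \cite[\S14C]{Wal}, \cite{MM}, \cite{KSi}.

\smallskip
{\bf (A)}
A homotopy equivalence $f:M\to\CP^n$, $n\geq3$, is homotopic to a homeomorphism if and only if
its splitting invariants $s_1,\ldots,s_{n-1}$ vanish.
Here $s_m$ is the surgery obstruction of the normal map $f^{-1}(\CP^m)\to\CP^m$.
It equals $(\sign f^{-1}(\CP^m)-1)/8$ for even $m$, and it is the Kervaire invariant for odd $m$.

\smallskip
{\bf (B)}
A homotopy equivalence $M\to\HP^m$, $m\geq2$, that preserves the rational Pontryagin classes is homotopic to a homeomorphism.
Indeed, the structure set injects into $[\HP^m,G/\Top]$.
This group is built from the groups $H^{4i}(\HP^m;\Z)$, so it is torsion free and is detected by the $L$-class.

\smallskip
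{\bf (C)}
Let $f$ be as in (A).
A map $N\to\CP^n$ from a closed manifold of dimension $2$ mod $4$ pulls $f$ back to a normal map onto $N$.
Its Kervaire invariant is
$$
c(N)=\langle \mathcal V(N)^2\,q,\,[N]\rangle,
$$
where $\mathcal V$ is the total Wu class and $q\in H^*(\CP^n;\Z/2)$ depends only on $f$, see \cite{RS}.
For a complex manifold, $\mathcal V^2\equiv L$ mod $2$:
for a line bundle with Chern class $z$, both sides equal $1+z^2+z^4+z^8+\cdots$.

\smallskip
{\bf (D)}
Let $\zeta$ be a stable vector bundle over a finite complex $W$ with Thom class $U$.
Define $v_{r+1}(\zeta)$ by $\chi(Sq^{r+1})U=v_{r+1}(\zeta)U$, and assume that it vanishes.
Consider closed $2r$-manifolds $M$ with a map to $W$ and an isomorphism of their stable normal bundle with the pull-back of $\zeta$.
Brown \cite{Bro} defines a bordism invariant of such manifolds, with values in $\Z/8$, by means of a quadratic form on $H^r(M;\Z/2)$.
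It is zero when this group is zero.
If $r$ is odd and the structure on $M$ is induced through a degree one normal map $M\to N$ with $H^r(N;\Z/2)=0$,
then it is four times the Kervaire invariant of this normal map.

\section{Examples and corollaries}

\subsection{Table for small $n$}

The homeomorphism type of $X$ and $Y$ is shown below, with the new cases in boldface.
$$
\setlength{\extrarowheight}{3pt}
\begin{array}{c||c|c|c}
 & n=2 & n=3 & n\geq4\\
\hline
\hline
k=2 & \CP^2 & \mathbf{CP^3} & \mathbf{CP^n}\\
k=4 & \HP^2 & \mathbf{HP^3} & \hbox{Theorem \ref{Ambient} (ii)}\\
k=8 & \OP^2 & \hbox{none} & \hbox{none}
\end{array}
$$
The first column is the theory of smooth projective planes \cite{Kra}, \cite{Mc2}, \cite{KSt}.

\subsection{Intersections of fibers}

Two hyperplanes in a projective space meet in a projective subspace of codimension two.
This persists at the level of cohomology.

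\begin{prop}
\label{Cohom}
Let $k\geq2$.

(i) Any two fibers $G_x$ and $G_{x'}$, $x\neq x'$, are transverse, and
$$
H^*(G_x\cap G_{x'};\Z)=\Z[e]/(e^{n-1}).
$$

(ii) The manifolds $X$ and $Y$ are simply connected, and
$$
H^*(X;\Z)=\Z[a]/(a^{n+1}),\qquad H^*(Y;\Z)=\Z[b]/(b^{n+1}).
$$
Given an orientation of $E$, the generators can be chosen so that $Z$ is dual to $a-b$.
The monomials $a^ib^j$ with $i\leq n$ and $j\leq n-1$ form a basis of $H^*(Z;\Z)$.
\end{prop}

For Blaschke manifolds, the transversality in (i) is noted in \cite{Mc3},
and part (ii) is close to the Bott--Samelson theorem, see \cite{Bes}.

\subsection{The normal bundle in codimension four}

If $k=2$, then $E$ is determined by its Euler class $e=a-b$.
If $k=4$, there is a second characteristic class.
The manifold $Z$ is $3$-connected, so $E$ has a spin structure, and
$E=S^+\otimes_{\mathbb H}S^-$ for two $\Sp(1)$-bundles $S^\pm$.
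Set $u=-c_2(S^+)$ and $v=-c_2(S^-)$.
With a suitable labeling, the formal roots of $E$ are $\sqrt u\pm\sqrt v$, so that $e=u-v$ and $p_1(E)=2(u+v)$.
Therefore
\begin{equation}
\label{uv}
u=a+(\kappa a+\lambda b),\qquad v=b+(\kappa a+\lambda b)
\end{equation}
for some integers $\kappa$ and $\lambda$.
Reversing the orientation of $E$ interchanges $S^+$ and $S^-$, changes the signs of $a$ and $b$, and replaces
$(\kappa,\lambda)$ by $(-1-\kappa,-1-\lambda)$.
We orient $E$ so that $\kappa$ is even.

\begin{prop}
\label{Normal}
If $k=4$ and $n\geq3$, then $\kappa=\lambda=0$.
\end{prop}

This is the most delicate point of the paper.
K-theory shows only that $\kappa$ and $\lambda$ are highly divisible.
Their vanishing comes from comparing the signature of $Z\to X$ with that of the intersection of two fibers.

\subsection{Hopf fibrations}\label{Remain}

The question of Gluck, Warner and Yang has a positive answer for the great circle fibrations that occur in double fibrations.

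\begin{prop}
\label{Hopf}
Let $n\geq3$.

(i) If $k=2$, then the great circle fibration (\ref{Spread}) is topologically equivalent to the Hopf fibration.

(ii) If $k=4$ and $S^+$ is trivial over $G_x$, then (\ref{Spread}) is topologically equivalent to the Hopf fibration,
and $Y$ is homeomorphic to $\HP^n$.
The hypothesis always holds for $n=3$.
\end{prop}

By Proposition \ref{Normal}, the bundle $S^+$ has $c_2=0$ over $G_x$.
We do not know whether it is trivial there for $n\geq4$.

\section{Proofs}

We first deduce the theorems from Propositions \ref{Cohom} and \ref{Normal}.
The proof of Proposition \ref{Cohom} uses only Section \ref{Great}.
That of Proposition \ref{Normal} uses Proposition \ref{Cohom} and Lemmas \ref{Equations} and \ref{Standard},
which do not depend on it.

\subsection{Proof of Theorems \ref{Fibers} and \ref{Ambient}}

The case $k=1$ was settled in Section \ref{Great}.
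If $n=2$ and $k\geq2$, the fibers are homotopy spheres, hence topological spheres
(by \cite{Fre} when $k=4$).
From now on, $n\geq3$ and $k=2$ or $4$.

Orient $Y$ so that $\langle b^n,[Y]\rangle=1$, and define a linear functional on $\Q[b]/(b^{n+1})$ by
$$
\f(h)=\langle L(Y)\,h,[Y]\rangle .
$$
It determines $L(Y)$.
Consider the power series $T(a,b)=\sum_j a^j\,T_j(b)$ given by
$$
T=\tanh(a-b)\quad(k=2),
\qquad
T=\tanh(\sqrt u+\sqrt v)\tanh(\sqrt u-\sqrt v)\quad(k=4).
$$
It is divisible by $a-b$, and the quotient restricts to $L(E)^{-1}$ on $Z$.

\begin{lem}
\label{Equations}
One has
\begin{equation}
\label{First}
\f(b^n)=1,\qquad \f(T_1)=\cdots=\f(T_n)=0,
\end{equation}
and
\begin{equation}
\label{Second}
\f(1-T_0^2)=0.
\end{equation}
\end{lem}

\begin{proof}
The vertical tangent bundle of $\pi:Z\to X$ is stably $TY-E$, and $Z$ is dual to $a-b$.
Hence $\pi_!L(T_\pi)$ is obtained by integrating $L(Y)\,T(a,b)$ over $Y$, and it equals $\sum\f(T_j)a^j$.
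Now (\ref{First}) follows from (\ref{CHS}).

By transversality, $G_x\cap G_{x'}$ is dual to $b^2$, and its normal bundle is the sum of those of $G_x$ and $G_{x'}$.
So its signature is $\f(T_0^2)$.
By Proposition \ref{Cohom}, its cohomology is $\Z[b]/(b^{n-1})$, and $b^{n-2}$ evaluates to $1$ on it.
Thus its signature is $1$ for even $n$ and $0$ for odd $n$.
The same is true of $\f(1)=\sign Y$.
\end{proof}

Set $A=\tanh a$, $B=\tanh b$ if $k=2$, and $A=\tanh^2\!\sqrt a$, $B=\tanh^2\!\sqrt b$ if $k=4$.
For $k=2$, and for $k=4$ with $\kappa=\lambda=0$, the series $T$ is equal to
\begin{equation}
\label{Tzero}
T^0=\frac{A-B}{1-AB}=-B+\sum_{j\geq1}A^jB^{j-1}(1-B^2).
\end{equation}
Denote by $[B^n]h$ the coefficient of $B^n$ in the expansion of $h(b)$ in powers of $B$.

\begin{lem}
\label{Standard}
The elements $T^0_1,\ldots,T^0_n,b^n$ form a $\Z_{(2)}$-basis of $\Z_{(2)}[b]/(b^{n+1})$.
The unique solution $\f^0$ of (\ref{First}) with $T=T^0$ is given by
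$$
\f^0\big((1-B^2)\,h\big)=[B^n]h .
$$
\end{lem}

\begin{proof}
The substitutions $a\mapsto A$ and $b\mapsto B$ are defined over $\Z_{(2)}$ and have linear coefficient $1$.
By (\ref{Tzero}), the elements $T_j^0$ are therefore related to $B^{j-1}(1-B^2)$, $1\leq j\leq n$, by a unipotent triangular matrix over $\Z_{(2)}$.
Moreover, $b^n=B^n(1-B^2)$ modulo $b^{n+1}$.
Both claims follow.
\end{proof}

Proposition \ref{Normal} gives $T=T^0$ in both cases, so $\f=\f^0$.
In other words, $\f(h)$ is the residue of $h\,dB/\big(B^{n+1}(1-B^2)\big)$ at the origin.
It is also the residue of $h\,L(Y)\,db/b^{n+1}$.
Comparing the two, we obtain
\begin{equation}
\label{Lclass}
L(Y)=\Big(\frac{b}{\tanh b}\Big)^{n+1}\ \ (k=2),
\qquad
L(Y)=\Big(\frac{\sqrt b}{\tanh\sqrt b}\Big)^{2n+2}\,\frac{\tanh2\sqrt b}{2\sqrt b}\ \ (k=4).
\end{equation}

\medskip
{\it The case $k=4$.}
Formula (\ref{Lclass}) gives the Pontryagin class stated in Theorem \ref{Ambient}.
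On $G_x$ one has $u=0$ and $v=b$, so $p(E)=(1+b)^2$ and
$$
p(G_x)=(1+b)^{2n}(1+4b)^{-1}.
$$
Let $z=-c_2$ of the tautological bundle over $\HP^m$, so that $p(\HP^m)=(1+z)^{2m+2}(1+4z)^{-1}$.
The classifying map $G_x\to\HP^{n-1}$ of $S^-$ pulls $z$ back to $b$.
It is thus a homotopy equivalence preserving the Pontryagin classes.
By (B), it is homotopic to a homeomorphism.

Let $f:Y\to\HP^n$ be a homotopy equivalence, so $f^*z=\pm b$.
The Steenrod operation mod $3$ satisfies $\mathcal P^1z=2z^2$.
Hence $\mathcal P^1b=2b^2\neq0$ on $G_x$, and this rules out $f^*z=-b$.
So $f$ preserves the Pontryagin classes, and (B) applies again.

\medskip
{\it The case $k=2$.}
Coorient $G_x$ so that it is dual to $b$.
The classifying map $G_x\to\CP^{n-1}$ of its normal bundle is a homotopy equivalence.
The Pontryagin--Thom construction extends it to a map $f:Y\to\CP^n$, transverse to $\CP^{n-1}$, with $f^{-1}(\CP^{n-1})=G_x$.
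This map pulls the hyperplane class back to $b$, so it is a homotopy equivalence too.
We use the letter $b$ for both classes.
By (\ref{Lclass}), $s_m=0$ for even $m$.

Let $m$ be odd, $1\leq m\leq n-1$, and set $j=n-1-m$.
Let $h$ be the hyperplane class of $\CP^j$, and let $H\subset\CP^j\times\CP^n$ be a smooth complex hypersurface dual to $h+b$,
which is a $\CP^{n-1}$-bundle over $\CP^j$.
Its complex dimension $r=n+j-1$ is odd.
We compute the invariant $c(H)$ of (C) in two ways.

Put $\psi(\,\cdot\,)=\langle L(\CP^n)\,q\,\cdot\,,[\CP^n]\rangle\in\Z/2$, so that $s_m=\psi(B^{n-m})$.
By (C), $c(H)$ is the value of $L(\CP^j)L(\CP^n)\tanh(h+b)\,q$ on $\CP^j\times\CP^n$.
Modulo $2$, the series $\tanh(h+b)$ is given by (\ref{Tzero}) with $A=\tanh h$.
For $i\leq j$, the value of $L(\CP^j)A^i$ on $\CP^j$ is $1$ if $j-i$ is even, and $0$ otherwise.
So the sum in (\ref{Tzero}) telescopes:
$$
c(H)=\psi(B^{j+1})+j\,\psi(1).
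$$
If $j$ is odd, then $n$ is odd, and $\psi(1)=c(\CP^n)=0$ because $f$ is a homotopy equivalence.
Thus $c(H)=s_m$.

On the other hand, $c(H)$ is the Kervaire invariant of $H'\to H$,
where $H'\subset W=\CP^j\times Y$ is the transverse preimage of $H$ under $\mathrm{id}\times f$.
Since $X$ is homotopy equivalent to $\CP^n$, there is a smooth map $\CP^j\to X$ that pulls $a$ back to $-h$.
Let $Z'\subset W$ be the pull-back of $Z$.
It is a bundle over $\CP^j$ with fiber $G_x$, so it has no cohomology in odd degrees.

Suitably cooriented, $H'$ and $Z'$ are both dual to $h+b$.
They are therefore zero sets of transverse sections of the same complex line bundle $\mathcal L$ over $W$.
A generic homotopy of sections gives a bordism between them as manifolds over $(W,\zeta)$,
where $\zeta$ is the sum of $\mathcal L$ and the stable normal bundle of $W$.

The class $v_{r+1}(\zeta)$ restricts to the Wu class $v_{r+1}(Z')$, which is zero because $\dim Z'=2r$.
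By the Leray--Hirsch theorem, the restriction $H^*(W;\Z/2)\to H^*(Z';\Z/2)$ is injective in degrees at most $2n-2$,
and $r+1=n+j\leq2n-2$.
So $v_{r+1}(\zeta)=0$, and (D) applies.
The Brown invariant of $Z'$ is zero, hence so is that of $H'$.
The map $H'\to W$ factors up to homotopy through $H$, by means of a homotopy inverse of $\mathrm{id}\times f$,
and $H^r(H;\Z/2)=0$.
We conclude that $c(H)=0$.

All the splitting invariants of $f$ vanish, and $Y$ is homeomorphic to $\CP^n$ by (A).
The splitting invariants of $G_x\to\CP^{n-1}$ are $s_1,\ldots,s_{n-2}$, so (A) also applies to $G_x$ when $n\geq4$.
When $n=3$, the fiber $G_x$ is a smooth homotopy $\CP^2$, which is homeomorphic to $\CP^2$ by \cite{Fre}.
The statements about $F_y$ follow by symmetry.

\subsection{Proof of Proposition \ref{Cohom}}

We keep the notation of Section \ref{Great}.
A non-zero vector $\ell\in T_xX=V^*$ defines a section $\sigma_\ell(y)=\ell|_{P_y}$ of $E$ over $G$.
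Let $G^\ell$ be its zero set.
For great circle fibrations, these ``hyperplanes'' appear in \cite{Mc1}.

\begin{lem}
\label{Skew}
The section $\sigma_\ell$ is transverse to the zero section, and $H^*(G^\ell;\Z)=\Z[e]/(e^{n-1})$.
\end{lem}

\begin{proof}
At a zero $y$, the differential of $\sigma_\ell$ is $\eta\mapsto\ell\circ A(\eta)$.
If it is not onto, there is a non-zero $v\in P_y$ with $\ell(A(\eta)v)=0$ for all $\eta$.
Then $\ell=0$ by (\ref{PropP}), a contradiction.

The spaces $P_y$ with $y\notin G^\ell$ cut the affine hyperplane $\{\ell=1\}\subset V$ into pairwise skew affine subspaces of dimension $k-1$.
This is a skew fibration in the sense of \cite{OT}, with base $G\setminus G^\ell$.
Its total space and fibers are contractible, so its base is contractible as well.
By Poincar\'e duality, $H^i(G,G^\ell;\Z)=0$ for $i<\dim G$.
Since $\dim G^\ell=\dim G-k\leq\dim G-2$, the restriction $H^i(G)\to H^i(G^\ell)$ is an isomorphism for all $i\leq\dim G^\ell$.
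\end{proof}

Part (i).
Let $y\in G_x\cap G_{x'}$.
The conormal spaces of $G_x$ and $G_{x'}$ at $y$ are two distinct members of the great sphere fibration of $T_y^*Y$.
They meet only at the origin, which proves transversality.
Consequently, the projection of
$$
M=\{(x',y)\in Z:\ y\in G_x,\ x'\neq x\}
$$
to $X\setminus\{x\}$ is a proper submersion.
It is thus a fiber bundle with fibers $G_x\cap G_{x'}$.

Extend $E$ to a tubular neighborhood of $Z$, and let $s$ be the tautological section of this extension, which vanishes exactly on $Z$.
Let $x(t)$ be a curve with $x(0)=x$ and velocity $\ell$.
As $t\to0$, the sections $y\mapsto s(x(t),y)/t$ over $G_x$ converge to $\sigma_\ell$ in the $C^1$-topology.
Hence $G_x\cap G_{x(t)}$ is isotopic to $G^\ell$ in $G_x$ for small $t\neq0$.
As $X\setminus\{x\}$ is connected, the claim follows from Lemma \ref{Skew}.

Part (ii).
By (i) and the Leray--Hirsch theorem, there is an additive isomorphism
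$$
H^*(M)\cong H^*(X\setminus\{x\})\otimes H^*(G^\ell).
$$
The manifold $M$ also fibers over $G_x$.
The fiber $F_y\setminus\{x\}$ is simply connected and has the same cohomology groups as $G^\ell$.
All these groups lie in even degrees, so the spectral sequence collapses and $H^*(M)\cong H^*(G_x)\otimes H^*(G^\ell)$.
It follows that $H^*(X\setminus\{x\})$ is free, with the same Betti numbers as $G_x$.
Moreover, $M$ is simply connected and $G^\ell$ is connected, so $X\setminus\{x\}$ and $X$ are simply connected.

Thus $H^*(X)$ is $\Z$ in degrees $0,k,\ldots,kn$ and zero otherwise.
The class $a$ dual to $F_y$ restricts to the Euler class of its normal bundle, which generates the ring $H^*(F_y)$.
So $a^i$ is a generator for $i\leq n-1$, and $\langle a^n,[X]\rangle=\langle a^{n-1},[F_y]\rangle=\pm1$.
The same argument applies to $Y$, where we let $-b$ be the class dual to $G_x$.
Then $Z$ is dual to $a-b$, and the last claim is the Leray--Hirsch theorem for $Z\to X$.

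\subsection{Proof of Proposition \ref{Normal}}

We begin with an integrality argument, in the spirit of the work of Feder and Gitler \cite{FG} on self-maps of $\HP^n$.

\begin{lem}
\label{Divisible}
Both $\kappa$ and $\lambda$ are divisible by $2^{n-2}$.
\end{lem}

\begin{proof}
Set $\xi(z)=2\cosh\sqrt z-2$, so that $\ch S^+=2+\xi(u)$ and $\ch S^-=2+\xi(v)$.
The restriction of $u$ to $F_y$ is $a'=(1+\kappa)a$, an odd multiple of $a$.
The restrictions of $u$ and $v$ to $G_x$ are $\lambda b$ and $(1+\lambda)b$.
Let $b'$ be the one that is an odd multiple of $b$.
Then $u=a'+\mu b'$, where $\mu=1$ if $\lambda$ is odd and $\mu=\lambda/(1+\lambda)$ if $\lambda$ is even.

All the spaces involved have torsion free cohomology in even degrees, so their Atiyah--Hirzebruch spectral sequences collapse.
In particular, $K(X)\to K(F_y)$ and $K(Y)\to K(G_x)$ are onto.
Hence there are elements of $K(X)$ and $K(Y)$ whose Chern characters are $\xi(a')$ modulo $a^n$ and $\xi(b')$ modulo $b^n$.
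They generate the ring $K(Z)\otimes\Z_{(2)}$, because $a'$ and $b'$ generate $H^*(Z;\Z_{(2)})$.
Apply this to $S^+$.
In the ring $\Q[a,b]/(a,b)^n$, which is a quotient of $H^*(Z;\Q)$,
the element $\xi(a'+\mu b')$ must be a polynomial in $\xi(a')$ and $\xi(b')$ with coefficients in $\Z_{(2)}$.

The coefficient of $\xi(a')^{n-2}\xi(b')$ is $\mu$ times the coefficient of $\xi^{n-2}$ in the expansion of
$d\xi/dz=\sinh\sqrt z/\sqrt z$ in powers of $\xi$.
The classical series for the inverse hyperbolic sine gives
$$
\frac{\sqrt z}{\sinh\sqrt z}=\sum_{i\geq0}(-1)^i\frac{(i!)^2}{(2i+1)!}\,\xi^i .
$$
Put $\xi=2\omega$.
The coefficient of $\omega^i$ has valuation $i-\ord\binom{2i}{i}=\ord(i!)$, so this series is congruent to $1+\omega$ mod $2$.
Its reciprocal is then congruent to $\sum\omega^i$.
Therefore the coefficient of $\xi^{n-2}$ in $d\xi/dz$ has valuation $-(n-2)$, and $\ord\mu\geq n-2\geq1$.

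It follows that $\lambda$ is even and $\ord\lambda\geq n-2$.
Now $v=b'+\frac{\kappa}{1+\kappa}\,a'$, and the same argument for $S^-$ gives $\ord\kappa\geq n-2$.
\end{proof}

Let $w(z)=\frac12\log\cosh2\sqrt z$. Then
$$
T=\frac{\cosh2\sqrt u-\cosh2\sqrt v}{\cosh2\sqrt u+\cosh2\sqrt v}=\tanh\big(w(u)-w(v)\big),
$$
and
$$
w'(z)=\frac{\tanh2\sqrt z}{2\sqrt z}=\sum_{i\geq0}w_iz^i=1-\frac43z+\frac{32}{15}z^2-\frac{1088}{315}z^3+\cdots,
\qquad w_i\in4^i\,\Z_{(2)}.
$$
Set $g(b)=\sum_{i\geq2}w_ib^i$, which is divisible by $32$, and
$$
\alpha_n=[B^n]\,b,\qquad \gamma_n=[B^n]\,g .
$$
For example, $\alpha_3=23/45$ and $\gamma_3=-64/105$.

\begin{lem}
\label{Orders}
One has $\ord\alpha_n=\ord n$.
If $n$ is even, then $\ord\gamma_n=\ord n+4$.
If $n\geq3$ is odd, then $\ord\gamma_n=\ord(n^2-1)+3$.
\end{lem}

\begin{proof}
Set $\tau=B/(1-B)^2$.
Then $\tanh^2 2\sqrt b=4\tau/(1+4\tau)$, so $4b$ belongs to $\Z_{(2)}[[4\tau]]$, and hence so does $g$.
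Write $b=\sum b_j\tau^j$ and $g=\sum g_j\tau^j$.
We have $\ord b_j\geq2j-2$ and $\ord g_j\geq2j$, and the first terms are
$$
b=\tau-\frac43\tau^2+\cdots,
\qquad
g=\frac{32}{15}\tau^2-\frac{64}{7}\tau^3+\cdots.
$$
Furthermore,
$$
[B^n]\,\tau^j=\binom{n+j-1}{2j-1}=\frac{n\,(n^2-1)(n^2-4)\cdots(n^2-(j-1)^2)}{(2j-1)!},
$$
and $\ord\,(2j-1)!\leq2j-3$ for $j\geq2$.

In $\alpha_n$, the term $j=1$ equals $n$, and the other terms have valuation at least $\ord n+1$.

Let $n$ be even.
In $\gamma_n$, the term $j=2$ has valuation $\ord n+4$.
The terms with $j\geq3$ contain the factor $n^2-4$, so they have valuation at least $\ord n+5$.

Let $n$ be odd, and put $m=\ord(n^2-1)$.
The terms $j=2$ and $j=3$ have valuations $m+4$ and $m+3$.
The terms with $j\geq4$ contain the factor $n^2-9$, so they have valuation at least $m+6$.
\end{proof}

Assume that $(\kappa,\lambda)\neq(0,0)$, and let $\nu=\min(\ord\kappa,\ord\lambda)$.
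By Lemma \ref{Divisible}, $\nu\geq n-2\geq1$.
For $n\geq3$ one has $\ord n\leq n-2$, and $n^2-1\leq2^n$.
So Lemma \ref{Orders} implies
\begin{equation}
\label{Bounds}
\ord\alpha_n\leq\nu,
\qquad
\ord\alpha_n+4\leq\ord\gamma_n\leq\nu+5.
\end{equation}

The series $T$ is the product of $e$ and a symmetric series, over $\Z_{(2)}$, in the squares of the two formal roots of $E$.
So it is a series over $\Z_{(2)}$ in $e=a-b$ and $p_1(E)=2(a+b)+4(\kappa a+\lambda b)$.
Hence $T\equiv T^0$ mod $2^{\nu+2}$.
By Lemma \ref{Standard}, the elements $T_1,\ldots,T_n,b^n$ again form a $\Z_{(2)}$-basis.
Then (\ref{First}) shows that $\f$ takes values in $\Z_{(2)}$ on $\Z_{(2)}[b]$, and that $\f\equiv\f^0$ mod $2^{\nu+2}$.
Since $T_0^0=-B$, we obtain
\begin{equation}
\label{Approx}
\f\big((1-T_0^2)\,h\big)\equiv[B^n]h\mod2^{\nu+2}
\qquad\hbox{for all }h\in\Z_{(2)}[[b]].
\end{equation}

Differentiate $T$ with respect to $a$ at $a=0$, using (\ref{uv}):
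$$
T_1=(1-T_0^2)\Big((1+\kappa)\,w'(\lambda b)-\kappa\,w'\big((1+\lambda)b\big)\Big).
$$
Subtracting (\ref{Second}) from the equation $\f(T_1)=0$, we get
\begin{equation}
\label{Key}
\f\big((1-T_0^2)\,D\big)=0,
\qquad
D=\sum_{i\geq1}w_i\big((1+\kappa)\lambda^i-\kappa(1+\lambda)^i\big)\,b^i .
\end{equation}

Put $\e=\lambda-\kappa$.
One has
$$
(1+\kappa)\lambda^i-\kappa(1+\lambda)^i=\e\,q_i-\kappa(1+\kappa)\,r_i,
\qquad
r_i=(1+\kappa)^{i-1}-\kappa^{i-1},
$$
where $q_1=1$, and $q_i$ for $i\geq2$ is an integer polynomial in $\kappa,\lambda$ without constant term.
Moreover, $r_1=0$, $r_2=1$, $r_3=1+2\kappa$, and $r_i\equiv1$ mod $\kappa$ for $i\geq4$.
Therefore
$$
D=\e\,D_1-\kappa(1+\kappa)\,D_2,
\qquad
D_1\equiv w_1b\!\!\mod2^{\nu+5},
\qquad
D_2\equiv g\!\!\mod2^{\nu+7}.
$$
As $w_1$ is divisible by $4$ and $g$ by $32$, the congruence (\ref{Approx}) gives
$$
\f\big((1-T_0^2)D_1\big)\equiv w_1\alpha_n\!\!\mod2^{\nu+4},
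\qquad
\f\big((1-T_0^2)D_2\big)\equiv\gamma_n\!\!\mod2^{\nu+7}.
$$
By (\ref{Bounds}), these two numbers are equal to $w_1\alpha_n$ and $\gamma_n$, up to factors in $1+4\Z_{(2)}$.
Set $\theta=w_1\alpha_n/\gamma_n$, so that $\ord\theta\leq-2$.
Equation (\ref{Key}) now reads
$$
\kappa(1+\kappa)=\e\,\theta\,\rho,\qquad \rho\in1+4\Z_{(2)}.
$$

Interchanging $X$ and $Y$, and reversing the orientation of $E$, interchanges $a$ and $b$, $u$ and $v$, and $\kappa$ and $\lambda$.
Hence
$$
\lambda(1+\lambda)=-\e\,\theta\,\rho',\qquad \rho'\in1+4\Z_{(2)}.
$$
The difference of the last two equations is
$$
\e\,(1+\kappa+\lambda)=-\e\,\theta\,(\rho+\rho').
$$
The number $1+\kappa+\lambda$ is odd, whereas $\ord\big(\theta(\rho+\rho')\big)=\ord\theta+1\leq-1$.
So $\e=0$.
But then $\kappa(1+\kappa)=0$ with $\kappa$ even, and $\kappa=\lambda=0$, contrary to our assumption.

\subsection{Proof of Proposition \ref{Hopf}}

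Part (i).
The base $G_x$ is homeomorphic to $\CP^{n-1}$, and the Euler class is a generator.
An oriented circle bundle is determined by its Euler class.

Part (ii).
If $S^+$ is trivial over $G_x$, then $E\cong S^-$ there, as real bundles.
We have seen that the classifying map of $S^-$ is homotopic to a homeomorphism $G_x\to\HP^{n-1}$.
So the sphere bundle of $E$ is equivalent to the Hopf fibration, and the Thom space of $E$ over $G_x$ is $\HP^n$.
The collapse map $Y\to\HP^n$ pulls a generator back to $\pm b$.
It is therefore a homotopy equivalence, and Theorem \ref{Ambient} applies.

Let $n=3$, so that $G_x\simeq\HP^2=S^4\cup e^8$.
Since $c_2(S^+)=0$ on $G_x$, the bundle $S^+$ is trivial over $S^4$.
Such bundles are parametrized by the cokernel of the map $\pi_4(S^3)\to\pi_7(S^3)$ given by composition with the Hopf map.
This map is onto, see \cite[Ch.~V]{Tod}.
Hence $S^+$ is trivial over $G_x$.

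\begin{thebibliography}{99}

\bibitem{ALP}
J. F. Adams, P. Lax, R. Phillips,
{\it On matrices whose real linear combinations are non-singular},
Proc. Amer. Math. Soc. {\bf 16} (1965), 318--322.

\bibitem{Ati}
M. Atiyah,
{\it The signature of fibre-bundles},
in: Global Analysis, Univ. Tokyo Press, 1969, 73--84.

\bibitem{Bes}
A. Besse,
{\it Manifolds all of whose geodesics are closed},
Springer, 1978.

\bibitem{Bro}
E. H. Brown,
{\it Generalizations of the Kervaire invariant},
Ann. of Math. {\bf 95} (1972), 368--383.

\bibitem{CHS}
S. S. Chern, F. Hirzebruch, J.-P. Serre,
{\it On the index of a fibered manifold},
Proc. Amer. Math. Soc. {\bf 8} (1957), 587--596.

\bibitem{FG}
S. Feder, S. Gitler,
{\it Mappings of quaternionic projective spaces},
Bol. Soc. Mat. Mexicana {\bf 18} (1973), 33--37.

\bibitem{Fre}
M. Freedman,
{\it The topology of four-dimensional manifolds},
J. Differential Geom. {\bf 17} (1982), 357--453.

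\bibitem{GGS}
I. Gelfand, M. Graev, Z. Shapiro,
{\it Differential forms and integral geometry},
Funct. Anal. Appl. {\bf 3} (1969), 101--114.

\bibitem{GWY}
H. Gluck, F. Warner, C. T. Yang,
{\it Division algebras, fibrations of spheres by great spheres and the topological determination of space by the gross behavior of its geodesics},
Duke Math. J. {\bf 50} (1983), 1041--1076.

\bibitem{GS}
V. Guillemin, S. Sternberg,
{\it Geometric asymptotics},
Amer. Math. Soc., 1977.

\bibitem{HBJ}
F. Hirzebruch, T. Berger, R. Jung,
{\it Manifolds and modular forms},
Vieweg, 1992.

\bibitem{KSi}
R. Kirby, L. Siebenmann,
{\it Foundational essays on topological manifolds, smoothings, and triangulations},
Princeton Univ. Press, 1977.

\bibitem{Kra}
L. Kramer,
{\it The topology of smooth projective planes},
Arch. Math. {\bf 63} (1994), 85--91.

\bibitem{KSt}
L. Kramer, S. Stolz,
{\it A diffeomorphism classification of manifolds which are like projective planes},
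J. Differential Geom. {\bf 77} (2007), 177--188.

\bibitem{MM}
I. Madsen, R. J. Milgram,
{\it The classifying spaces for surgery and cobordism of manifolds},
Princeton Univ. Press, 1979.

\bibitem{Mc1}
B. McKay,
{\it The Blaschke conjecture and great circle fibrations of spheres},
Amer. J. Math. {\bf 126} (2004), 1155--1191; revised version arXiv:math/0112027.

\bibitem{Mc2}
B. McKay,
{\it Smooth projective planes},
Geom. Dedicata {\bf 116} (2005), 157--202.

\bibitem{Mc3}
B. McKay,
{\it Summary of progress on the Blaschke conjecture},
revised version, arXiv:1309.1326.

\bibitem{OAI}
OpenAI,
{\it The metric Blaschke theorem},
preprint, September 2026, \url{github.com/openai/math}.

\bibitem{OT}
V. Ovsienko, S. Tabachnikov,
{\it On fibrations with flat fibers},
arXiv:1203.3709.

\bibitem{Qui}
E. T. Quinto,
{\it Topological restrictions on double fibrations and Radon transforms},
Proc. Amer. Math. Soc. {\bf 81} (1981), 570--574.

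\bibitem{RS}
C. Rourke, D. Sullivan,
{\it On the Kervaire obstruction},
Ann. of Math. {\bf 94} (1971), 397--413.

\bibitem{Sa1}
H. Sato,
{\it On topological Blaschke conjecture I},
in: Geometry of geodesics and related topics, Adv. Stud. Pure Math. {\bf 3}, 1984.

\bibitem{Sa3}
H. Sato,
{\it On topological Blaschke conjecture III},
in: Lecture Notes in Math. {\bf 1201}, Springer, 1986.

\bibitem{Son}
K. Song,
{\it Blaschke conjecture and complex geometry},
arXiv:2609.23822.

\bibitem{Tod}
H. Toda,
{\it Composition methods in homotopy groups of spheres},
Princeton Univ. Press, 1962.

\bibitem{Wal}
C. T. C. Wall,
{\it Surgery on compact manifolds},
2nd ed., Amer. Math. Soc., 1999.

\bibitem{Yan}
C. T. Yang,
{\it Smooth great circle fibrations and an application to the topological Blaschke conjecture},
Trans. Amer. Math. Soc. {\bf 320} (1990), 507--524.

\end{thebibliography}

\end{document}
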